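\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,enumerate,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bs}{\backslash}
\newcommand{\ddb}{i\partial\overline{\partial}}
\newcommand{\WP}{\mathrm{WP}}
\newcommand{\dC}{d_{\mathcal{C}}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title[Holomorphic Convexity of Quotients]{Holomorphic Convexity of Quotients of Teichm\"uller Spaces and Bounded Symmetric Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

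\begin{abstract}
We prove that the quotient of Teichm\"uller space by a parabolically geometrically finite subgroup of the mapping class group is strongly pseudoconvex, and hence holomorphically convex. This applies to all convex cocompact groups and all finitely generated Veech groups. We deduce that the covering of moduli space defined by a Teichm\"uller curve is Stein, and that the theorems of Dey--Kapovich and Sarem on ball quotients of critical exponent less than two have analogues for mapping class groups. Moreover, we prove strong pseudoconvexity for the quotient of an arbitrary bounded symmetric domain by a group that is Anosov with respect to the Shilov boundary. This fails for every other maximal parabolic subgroup. Both results rest on a coarse criterion for pseudoconvexity, which takes the place of the convex core.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

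Bounded symmetric domains and Teichm\"uller spaces are Stein manifolds, the latter by a theorem of Bers and Ehrenpreis \cite{BE}. A basic problem is to decide for which discrete groups $\Gamma$ of automorphisms the quotient is still Stein, or at least holomorphically convex. For the unit ball a lot is known. Dey and Kapovich \cite{DK} showed that convex cocompact ball quotients are holomorphically convex, and that they are Stein if the critical exponent of $\Gamma$ is less than $2$. Sarem \cite{Sarem} determined which geometrically finite ball quotients are holomorphically convex and extended the result on the critical exponent to them. Very recently, Gao \cite{Gao} proved the latter result for all discrete torsion-free groups.

Sarem \cite{Sarem} also raised the question of finding sufficient conditions in higher rank. Here the results we are aware of concern special groups, such as cyclic groups \cite{Miebach} and groups that preserve a totally real submanifold or commute with an antiholomorphic map \cite{Chen}, \cite[Proposition 6.3]{Gao}. Quotients of the bidisc by cocompact Fuchsian groups are disc bundles, and these have a plurisubharmonic exhaustion by Diederich and Ohsawa \cite{DO}. For Teichm\"uller space we know of no earlier result of this kind for convex cocompact groups or Veech groups, but see \cite{EF} for Stein universal coverings of compactified moduli stacks. The argument for the ball uses the distance to a convex core. In higher rank, Zariski dense subgroups of infinite covolume in simple groups never have a compact convex core \cite{KleinerLeeb}, \cite{Quint}, and in the Teichm\"uller metric even balls need not be convex \cite{FBR}.

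In this paper we solve the problem for the standard analogues of convex cocompact groups in both settings. For Teichm\"uller space we also allow cusps. \\

To state the results, recall that a complex manifold is \emph{strongly pseudoconvex} if it has a continuous exhaustion function that is strictly plurisubharmonic outside a compact set. Such a manifold is holomorphically convex, its compact subvarieties of positive dimension lie in a single compact subvariety, and it is Stein if and only if it has no such subvarieties.

Let $S$ be a surface of genus $g$ with $n$ punctures, where $3g - 3 + n \geq 2$. Let $\T$ be its Teichm\"uller space and $\Mod(S)$ its mapping class group. Following \cite{DDLS}, a finitely generated subgroup of $\Mod(S)$ is called \emph{parabolically geometrically finite} if it is hyperbolic relative to virtual multitwist groups and its coned-off Cayley graph embeds quasi-isometrically into the curve graph, see Definition \ref{def:PGF}. This class contains the convex cocompact groups of Farb and Mosher \cite{FM} by \cite{KentLeininger}, \cite{Hamenstaedt}. It also contains the finitely generated Veech groups \cite{Tang}, the surface groups of Leininger and Reid \cite{LR}, \cite{Udall}, and the free products of multitwist groups constructed in \cite{Loa}. Our main result is

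\begin{thm}[see Theorem \ref{thm:Teich}]\label{thm:IntroTeich}
Let $\Gamma \subseteq \Mod(S)$ be torsion-free and parabolically geometrically finite. Then $\Gamma \bs \T$ is strongly pseudoconvex.
\end{thm}

No further condition on the cusps is needed. This differs from the ball, where geometrically finite quotients need not be holomorphically convex \cite{Sarem}. The following consequence transfers \cite[Theorem 1]{DK} and the results of \cite{Sarem} on free groups and on small critical exponents to mapping class groups. We write $d_\T$ for the Teichm\"uller distance.

\begin{cor}[see Corollary \ref{cor:TeichStein}]
Let $\Gamma$ be as in Theorem \ref{thm:IntroTeich}. Then $\Gamma \bs \T$ is Stein if the Weil--Petersson class vanishes in $H^2(\Gamma, \R)$, or if
$$\sum_{\gamma \in \Gamma} e^{-2 d_\T(Y, \gamma Y)} < \infty$$
for some $Y \in \T$. In particular, the quotient by a torsion-free finitely generated Veech group of a closed surface is Stein.
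\end{cor}

Now let $D$ be a bounded symmetric domain. It may be reducible or exceptional, and it need not be of tube type. In higher rank the role of convex cocompact groups is played by the Anosov groups of Labourie \cite{Labourie} and Guichard and Wienhard \cite{GW}, whose definition involves the choice of a parabolic subgroup. We choose the stabilizer of a point of the Shilov boundary.

\begin{thm}[see Theorem \ref{thm:Domain} and Proposition \ref{prop:Sharp}]\label{thm:IntroDomain}
Let $\Gamma \subseteq \Aut(D)^\circ$ be torsion-free and Anosov with respect to the Shilov boundary. Then $\Gamma \bs D$ is strongly pseudoconvex, and it is Stein if the K\"ahler class vanishes in $H^2(\Gamma, \R)$. If $D$ is irreducible, then for every other class of maximal parabolic subgroups there is an Anosov group whose quotient is not holomorphically convex.
\end{thm}

The two proofs have the same structure. Each space carries an equivariant family of K\"ahler potentials $\varphi(\cdot, y)$ that is Lipschitz in both variables. If $\pi$ is a coarse projection to an orbit of $\Gamma$, then $\varphi(x, \pi(x))$ is invariant up to a bounded error, but it has no reason to be plurisubharmonic. We show that a function of this type is touched from below by plurisubharmonic functions on larger and larger balls, with an error that stays bounded. By Theorem \ref{thm:Criterion} this is enough.

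\begin{rem}
We assume that $\Gamma$ is torsion-free only to obtain a manifold. The invariant exhaustion functions are constructed without this assumption, so Theorem \ref{thm:IntroTeich} and Theorem \ref{thm:IntroDomain} also hold for groups with torsion, if the quotients are regarded as complex spaces.
\end{rem}

\subsection{Outlook}

Our criterion does not depend on the particular classes of groups considered here. It is natural to try it on the reducibly geometrically finite groups of \cite{RGF} and on relatively Anosov groups. For these, \cite{Sarem} suggests that the answer depends on the peripheral subgroups. We also do not know whether Gao's theorem holds for Teichm\"uller space, that is, whether $\Gamma \bs \T$ is Stein for every torsion-free group of critical exponent less than $2$.

\subsection{Outline}

Section \ref{sec:Pseudoconvex} collects what we need about strongly pseudoconvex manifolds. In Section \ref{sec:Coarse} we define coarsely plurisubharmonic functions and prove the criterion. Section \ref{sec:Teich} treats Teichm\"uller space. There we construct the potentials, study the projection to an orbit and prove Theorem \ref{thm:Teich}. In Section \ref{sec:Domain} we derive some inequalities for the Kobayashi distance of a bounded symmetric domain and use them to prove Theorem \ref{thm:Domain}. The last two sections are independent of each other.

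\section{Strongly Pseudoconvex Manifolds}\label{sec:Pseudoconvex}

Let $M$ be a complex manifold. For a continuous function $u$ and a real $(1,1)$-form $\omega$, the inequality $\ddb u \geq \omega$ is meant in the sense of currents. We call $u$ \emph{strictly plurisubharmonic} if this holds locally for some positive $\omega$, and an \emph{exhaustion} if all sets $\{u \leq c\}$ are compact. A \emph{subvariety} is a closed analytic subset. We use the solution of the Levi problem in the following form.

\begin{thm}[\cite{Grauert}, \cite{Narasimhan}, \cite{AG}]\label{thm:Grauert}
Let $M$ be strongly pseudoconvex.
\begin{enumerate}[(i)]
\item $M$ is holomorphically convex, and $H^q(M, \mathcal{F})$ is finite dimensional for every coherent sheaf $\mathcal{F}$ and every $q \geq 1$.
\item The union $E$ of all irreducible compact subvarieties of positive dimension is a compact subvariety, and $M$ is Stein if and only if $E$ is empty.
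\end{enumerate}
\end{thm}

Let $(X, \omega)$ be a contractible K\"ahler manifold and let $\Gamma$ act freely and properly discontinuously on $X$ by holomorphic isometries. Then $\omega$ defines a class in $H^2(\Gamma \bs X, \R) = H^2(\Gamma, \R)$, which we call the \emph{K\"ahler class}.

\begin{lem}\label{lem:Exact}
If $\Gamma \bs X$ is strongly pseudoconvex and the K\"ahler class vanishes, then $\Gamma \bs X$ is Stein.
\end{lem}

\begin{proof}
The integral of $\omega^m$ over a compact subvariety of dimension $m > 0$ is positive. If $\omega$ is exact, it vanishes by Stokes' theorem. Hence $E$ is empty.
\end{proof}

\section{Coarsely Plurisubharmonic Functions}\label{sec:Coarse}

Throughout this section $(X, \omega)$ is a connected complete K\"ahler manifold whose sectional curvature is bounded below, and $\Gamma$ acts freely and properly discontinuously on $X$ by holomorphic isometries. We write $d$ for the distance and $B(z, R)$ for open balls.

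\begin{defn}\label{def:Coarse}
A $\Gamma$-invariant function $U : X \to \R$ is \emph{coarsely plurisubharmonic at infinity} if there are constants $b, L \geq 0$ with the following property. For every $R > 0$ there is a compact set $K \subseteq X$ such that for every $z \in X \setminus \Gamma K$ there is an $L$-Lipschitz function $\psi : X \to \R$ with
$$\ddb \psi \geq \omega, \qquad \psi \leq U \text{ on } B(z, R), \qquad \psi(z) \geq U(z) - b.$$
\end{defn}

The function $U$ need not be continuous. What matters is that $b$ does not depend on $R$. To patch the functions $\psi$ together we use
$$\rho_z(x) = \sqrt{1 + d(z, x)^2}.$$

\begin{lem}\label{lem:Cutoff}
There is a constant $C_0 > 0$ such that $\ddb \rho_z \leq C_0\, \omega$ for all $z \in X$.
\end{lem}

\begin{proof}
Let $-a^2$ be a lower bound for the curvature, where $a > 0$. Let $x \neq z$, put $t = d(z, x)$, and let $z'$ be the midpoint of a minimizing geodesic from $z$ to $x$. The function $\delta = \frac{t}{2} + d(z', \cdot)$ is smooth near $x$ and satisfies $\delta \geq d(z, \cdot)$ with equality at $x$. By the Hessian comparison theorem, its Hessian at $x$ is at most $a \coth(at/2) \leq a + 2/t$ times the metric. The first two derivatives of $\sqrt{1 + t^2}$ are at most $\min(1, t)$ and $1$. So $\sqrt{1 + \delta^2}$ touches $\rho_z$ from above at $x$, and its Hessian there is at most $3 + a$ times the metric. At $x = z$ the function $\rho_z$ itself is smooth and satisfies this bound.

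On a K\"ahler manifold the Levi form is, up to a constant factor, the hermitian part of the Hessian. Let $w$ be a local potential of $\omega$ and let $C_0$ be large in terms of $a$. Then the continuous function $C_0 w - \rho_z$ is touched from below at every point by a smooth strictly plurisubharmonic function. It therefore satisfies the mean value inequality on small discs, so it is plurisubharmonic.
\end{proof}

The proof of the criterion is a large scale version of Richberg's patching argument \cite{Richberg}. The idea of adding a small multiple of the distance to obtain an exhaustion also appears in \cite{Sarem} and \cite[Section 6]{Gao}.

\begin{thm}\label{thm:Criterion}
Let $U$ be coarsely plurisubharmonic at infinity. Assume that there is a smooth $\Gamma$-invariant function $F$ such that $\ddb F \geq -\frac{1}{4}\omega$ and $U + F$ is bounded below. Then $\Gamma \bs X$ is strongly pseudoconvex.
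\end{thm}

\begin{proof}
Fix $o \in X$ and let $r(x) = d(x, \Gamma o)$. By completeness, $r$ is an exhaustion of $\Gamma \bs X$. Put
$$\varepsilon = \frac{1}{4 C_0}, \qquad R = \frac{b}{\varepsilon} + 5,$$
and let $K$ be the compact set belonging to $R$. Let $\mathcal{P}$ be the set of all pairs $(z, \psi)$, where $z \in X$ and $\psi$ is an $L$-Lipschitz function with $\ddb \psi \geq \omega$ and $\psi \leq U$ on $B(z, R)$. For such a pair let
$$v_{z, \psi} = \psi + \varepsilon r(z) - 2 \varepsilon \rho_z.$$
This function is $(L + 2\varepsilon)$-Lipschitz, and $\ddb v_{z, \psi} \geq \frac{1}{2} \omega$ by Lemma \ref{lem:Cutoff}. Since $r(z) \leq r(x) + d(x, z)$, we have
\begin{equation}\label{eq:Upper}
v_{z, \psi}(x) \leq U(x) + \varepsilon r(x) - \varepsilon d(x, z) \qquad \text{for } d(x, z) < R.
\end{equation}
For $x \notin \Gamma K$ define
$$u(x) = \sup \{ v_{z, \psi}(x) \mid (z, \psi) \in \mathcal{P},\ d(x, z) < R \}.$$
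This is finite by \eqref{eq:Upper}, and it is $\Gamma$-invariant because $\mathcal{P}$ is. Taking $z = x$ and $\psi$ as in Definition \ref{def:Coarse} gives
\begin{equation}\label{eq:Lower}
u(x) \geq U(x) + \varepsilon r(x) - b - 2\varepsilon.
\end{equation}
By \eqref{eq:Upper}, the pairs with $R - 2 < d(x, z) < R$ contribute at most $U(x) + \varepsilon r(x) - b - 3\varepsilon$. So any of them can be omitted from the supremum. On a ball $B(x_1, 1)$ disjoint from $\Gamma K$ it follows that
$$u = \sup \{ v_{z, \psi} \mid (z, \psi) \in \mathcal{P},\ d(x_1, z) < R - 1 \}.$$
This family does not depend on the point and is uniformly Lipschitz. Hence $u$ is continuous on $B(x_1, 1)$ and satisfies $\ddb u \geq \frac{1}{2} \omega$ there.

Thus, outside a compact subset of $\Gamma \bs X$, the function $u + F$ is continuous and satisfies $\ddb (u + F) \geq \frac{1}{4} \omega$. By \eqref{eq:Lower} it is bounded below by $\varepsilon r$ minus a constant. We multiply it by a cutoff function that vanishes near this compact set and equals $1$ outside a larger compact set, and obtain the required exhaustion.
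\end{proof}

\section{Quotients of Teichm\"uller Space}\label{sec:Teich}

Here we apply Theorem \ref{thm:Criterion} to McMullen's K\"ahler metric on $\T$. The analytic input comes from \cite{McMullen}, and the geometric input from the work of Masur and Minsky \cite{MM1}, \cite{MM2}.

\subsection{K\"ahler Potentials}

A \emph{curve} is an isotopy class of essential non-peripheral simple closed curves on $S$, and $\ell_\alpha(X)$ denotes the hyperbolic length of a curve $\alpha$ on $X \in \T$. We normalize $d_\T$ as half the logarithm of the extremal dilatation. The following facts are known. All constants in them depend only on $S$.

\begin{enumerate}[(T1)]
\item The Weil--Petersson metric is K\"ahler and is at most a constant times the Teichm\"uller metric \cite[Proposition 2.4]{McMullen}. It is geodesically convex and negatively curved \cite{Wolpert87}. So $d_\WP(\cdot, Y)$ is convex, and hence plurisubharmonic \cite{GreeneWu}.
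\item The group of multitwists along a multicurve $\sigma$ has $d_\WP$-bounded orbits, because it fixes the points of the Weil--Petersson completion at which $\sigma$ is pinched \cite{Masur}.
\item In the Teichm\"uller metric, $d \log \ell_\alpha$ has norm at most $2$ \cite{Wolpert79}, and $\ddb (1/\ell_\alpha)$ is bounded uniformly in $\alpha$ \cite[Section 3]{McMullen}.
\item Let $\operatorname{Log} : \R_{>0} \to \R_{\geq 0}$ be smooth with $\operatorname{Log} t = 0$ for $t \leq 1$ and $\operatorname{Log} t = \log t$ for $t \geq 2$. For suitable small $\epsilon, \delta > 0$ put
$$f = -\delta \sum_\alpha \operatorname{Log} \frac{\epsilon}{\ell_\alpha}, \qquad \omega = \omega_\WP + \ddb f.$$
At each point at most $3g - 3 + n$ curves have length less than $\epsilon$. The form $\omega$ defines a complete $\Mod(S)$-invariant K\"ahler metric of bounded sectional curvature, which is comparable to the Teichm\"uller metric \cite[Theorem 1.1]{McMullen}.
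\item Let $\overline{\T}$ be the Teichm\"uller space of the mirror image of $S$. For $(X, Y) \in \T \times \overline{\T}$ let $\beta_X : \overline{\T} \to T_X^* \T$ and $\beta_Y : \T \to T_Y^* \overline{\T}$ be the Bers embeddings. They are holomorphic, they vanish at the mirror images $\overline{X}$ and $\overline{Y}$, and their values have uniformly bounded Weil--Petersson norm by Nehari's inequality. For fixed $Y$, the $(1,0)$-form $\theta(X) = -\beta_X(Y)$ satisfies $d(i\theta) = \omega_\WP$. The derivative of $\beta_X$ at $Y$ is the transpose of the derivative of $\beta_Y$ at $X$. See \cite[Theorems 1.5, 1.6 and 2.2]{McMullen}.
\end{enumerate}

\begin{lem}\label{lem:Potential}
There are a function $\varphi : \T \times \T \to \R$, invariant under the diagonal action of $\Mod(S)$, and a constant $L_1$ with the following properties.
\begin{enumerate}[(i)]
\item For every $Y$ we have $\ddb \varphi(\cdot, Y) \geq \omega$ and $\varphi(\cdot, Y) \geq f$.
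\item We have $\lvert \varphi(X, Y) - \varphi(X', Y') \rvert \leq L_1 \big(d_\T(X, X') + d_\WP(Y, Y')\big)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Theta$ be the $(1,0)$-form on $\T \times \overline{\T}$ with components $-\beta_X(Y)$ and $-\beta_Y(X)$. By (T5), the restriction of $d\Theta$ to either factor is $-i$ times its Weil--Petersson form, and the mixed terms of $d\Theta$ cancel. So $\operatorname{Re} \Theta$ is closed, and there is a real function $V$ with $dV = -2 \operatorname{Re} \Theta$. The form $\Theta$ vanishes on the connected set of points $(X, \overline{X})$, and we normalize $V$ to vanish there. Then $V$ is invariant under $\Mod(S)$. (This is essentially the Liouville action of \cite{TT}.)

Using mirror images we regard $V$ as a function on $\T \times \T$ that vanishes on the diagonal. In the first variable we have $\partial V = -\theta$, hence $\ddb V = i\, d\theta = \omega_\WP$. Since $\Theta$ is bounded, $V$ is $L_0$-Lipschitz for $d_\WP$ in each variable, for some constant $L_0$. In particular $\lvert V \rvert \leq L_0 d_\WP$. Put
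$$\varphi(X, Y) = V(X, Y) + L_0\, d_\WP(X, Y) + f(X).$$
Then (i) follows from (T1) and (T4). By (T3), $f$ is Lipschitz for $d_\T$, and this gives (ii).
\end{proof}

The function $f$ tends to $-\infty$ in the thin part. The next lemma compensates for this.

\begin{lem}\label{lem:Thin}
There is a smooth $\Mod(S)$-invariant function $F$ on $\T$ such that $\ddb F \geq -\frac{1}{4} \omega$ and $f + F$ is bounded below.
\end{lem}

\begin{proof}
Let $\chi \geq 0$ be smooth with $\chi(t) = 0$ for $t \leq 1/\epsilon$ and $\chi(t) = t$ for $t \geq 2/\epsilon$. Writing $t_\alpha = 1/\ell_\alpha$, we have
$$\ddb \chi(t_\alpha) = \chi'(t_\alpha)\, \ddb t_\alpha + \chi''(t_\alpha)\, t_\alpha^2\; i \partial \log \ell_\alpha \wedge \overline{\partial} \log \ell_\alpha.$$
The functions $\chi'(t)$ and $\chi''(t) t^2$ are bounded, so this form is bounded by (T3). Hence $F = \eta \sum_\alpha \chi(t_\alpha)$ satisfies $\ddb F \geq -\frac{1}{4}\omega$ for small $\eta > 0$. The function $\eta \chi(t) - \delta \operatorname{Log}(\epsilon t)$ is bounded below, and at each point $f + F$ is a sum of at most $3g - 3 + n$ of its values.
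\end{proof}

\subsection{Parabolically Geometrically Finite Groups}

Let $(\mathcal{C}, \dC)$ be the curve graph of $S$. It is Gromov hyperbolic by \cite{MM1}. By a \emph{marking} we mean a complete clean marking in the sense of \cite{MM2}. It consists of a pants decomposition, called its base, and a transversal for each base curve that is disjoint from the other base curves. Markings have finite stabilizers in $\Mod(S)$.

Let $W$ run over the essential connected subsurfaces of $S$ other than pairs of pants, including annuli and $S$ itself. For $W \neq S$ we fix a boundary curve $\partial W \in \mathcal{C}$. For markings $\nu, \nu'$ let $d_W(\nu, \nu')$ be the diameter of the union of their projections to the curve graph of $W$. These functions satisfy the triangle inequality and are $\Mod(S)$-equivariant. We need two results from \cite{MM2}.

\begin{enumerate}[(M1)]
\item There is a constant $M$ such that, if $W \neq S$ and $d_W(\nu, \nu') > M$, then every geodesic from a base curve of $\nu$ to a base curve of $\nu'$ passes within distance $1$ of $\partial W$. This is the bounded geodesic image theorem \cite[Theorem 3.1]{MM2}.
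\item For all $\nu, \nu'$ we have $\sup_W d_W(\nu, \nu') < \infty$. For given $\nu$ and $C$, only finitely many $\nu'$ satisfy $\sup_W d_W(\nu, \nu') \leq C$. This follows from the distance formula \cite[Theorem 6.12]{MM2}.
\end{enumerate}

From now on we fix a marking $\mu$ and a base curve $\alpha$ of $\mu$.

\begin{defn}[\cite{DDLS}]\label{def:PGF}
Let $\Gamma \subseteq \Mod(S)$ be a subgroup with a finite symmetric generating set $\Sigma$. It is \emph{parabolically geometrically finite} if there are infinite subgroups $P_1, \ldots, P_m$, where $m \geq 0$, such that the following holds.
\begin{enumerate}[(i)]
\item $\Gamma$ is hyperbolic relative to $P_1, \ldots, P_m$.
\item Each $P_k$ has a subgroup of finite index that consists of multitwists along a multicurve $\sigma_k$.
\item The map $\gamma \mapsto \gamma\alpha$ is a quasi-isometric embedding of $(\Gamma, \hat{d})$ into $\mathcal{C}$, where $\hat{d}$ is the word metric for the generating set $\Sigma \cup P_1 \cup \ldots \cup P_m$.
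\end{enumerate}
\end{defn}

Let $\Gamma$ be such a group. In the next two proofs, \emph{bounded} means bounded in terms of $S$, $\mu$ and the data of Definition \ref{def:PGF}. We first show that a geodesic cannot build up a large subsurface projection and then undo it.

\begin{lem}\label{lem:NoBacktracking}
There is a constant $C_1$ such that for every $\hat{d}$-geodesic $\gamma_0, \ldots, \gamma_l$, every index $j$ and every $W \neq S$ we have
$$\min \big( d_W(\gamma_0 \mu, \gamma_j \mu),\ d_W(\gamma_j \mu, \gamma_l \mu) \big) \leq C_1.$$
\end{lem}

\begin{proof}
Call the step from $\gamma_i$ to $\gamma_{i+1}$ \emph{exceptional} if, for some $k$, we have $\gamma_i^{-1} \gamma_{i+1} \in P_k$ and $W$ is an annulus around a component of $\gamma_i \sigma_k$.

We claim that $d_W(\gamma_i \mu, \gamma_{i+1} \mu)$ is bounded for all other steps. For steps in $\Sigma$ this follows from (M2). Let $\mu_k$ be a marking whose base contains $\sigma_k$. A multitwist $\tau$ along $\sigma_k$ changes only the transversals of $\mu_k$ that belong to components of $\sigma_k$. So $\mu_k$ and $\tau \mu_k$ have the same projection to every subsurface $W'$ that is not an annulus around such a component. By (M2), applied to $\mu$ and $\mu_k$, the numbers $d_{W'}(\mu, \tau\mu)$ are bounded for these $W'$. Every element of $P_k$ has the form $\tau t$ with $t$ in a fixed finite set, and the claim follows.

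The curves $\gamma_i \alpha$ form a quasi-geodesic with bounded constants. By the Morse lemma there is a bounded $C$ such that every geodesic from $\gamma_i \alpha$ to $\gamma_{i'} \alpha$ lies in the $C$-neighborhood of $\{\gamma_i \alpha, \ldots, \gamma_{i'} \alpha\}$. The set $I$ of indices $i$ with $\dC(\gamma_i \alpha, \partial W) \leq C + 1$ has bounded diameter. If the interval $[i, i']$ does not meet $I$, then $d_W(\gamma_i \mu, \gamma_{i'} \mu) \leq M$ by (M1). Every subpath splits into at most two such intervals and a bounded number of single steps. Hence $d_W$ is bounded between the ends of any subpath without exceptional steps.

It remains to show that there is at most one exceptional step. Suppose that the steps starting at $\gamma_i$ and $\gamma_{i'}$, with $i < i'$, are exceptional for $P_k$ and $P_{k'}$. Let $H \subseteq \Gamma$ be the stabilizer of the core curve of $W$. It contains subgroups of finite index of $\gamma_i P_k \gamma_i^{-1}$ and $\gamma_{i'} P_{k'} \gamma_{i'}^{-1}$. It fixes a vertex of $\mathcal{C}$, so it has finite $\hat{d}$-diameter. It therefore contains no element that is loxodromic on the Bowditch boundary of $\Gamma$, because such elements generate $\hat{d}$-unbounded groups \cite{Bowditch}, \cite{Osin}. An infinite convergence group without loxodromic elements has a fixed point \cite{Tukia}. On the other hand, an infinite subgroup of $\gamma P_k \gamma^{-1}$ fixes only the parabolic point given by the coset $\gamma P_k$. Hence $k = k'$ and $\gamma_i P_k = \gamma_{i'} P_k$. But then $\hat{d}(\gamma_i, \gamma_{i'+1}) \leq 1$, which is impossible on a geodesic.
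\end{proof}

A \emph{systole} of $X \in \T$ is a curve of minimal length. Let $\Pi(X)$ be the set of all $\gamma \in \Gamma$ such that $\gamma\alpha$ is a point of $\Gamma\alpha$ closest to some systole of $X$. This set is non-empty, and $\Pi(\gamma X) = \gamma \Pi(X)$ for $\gamma \in \Gamma$. The following proposition says that $\Pi$ is coarsely constant on large balls near infinity. It is important that this includes the cusps.

\begin{prop}\label{prop:Projection}
There is a constant $b_0$ with the following property. For every $R > 0$ there is a compact set $K \subseteq \T$ such that
$$\hat{d}(\gamma, \gamma') \leq b_0$$
whenever $X \notin \Gamma K$, $d_\T(X, X') \leq R$, $\gamma \in \Pi(X)$ and $\gamma' \in \Pi(X')$.
\end{prop}

\begin{proof}
Let $d_\T(X, X') \leq R$, and let $\gamma \in \Pi(X)$ and $\gamma' \in \Pi(X')$ belong to the systoles $\zeta$ and $\zeta'$. Assume that $\hat{d}(\gamma, \gamma') > b_0$, where $b_0$ is large and independent of $R$. We have to show that $X \in \Gamma K$ for a compact set $K$ depending only on $R$.

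Let $q$ be a middle vertex of a $\hat{d}$-geodesic from $\gamma$ to $\gamma'$. By the Morse lemma, $\Gamma\alpha$ is quasiconvex, and $q\alpha$ has bounded distance from a geodesic $[\gamma\alpha, \gamma'\alpha]$. Since $\gamma\alpha$ and $\gamma'\alpha$ are far apart, the standard estimate for closest point projections to a quasiconvex set in a hyperbolic space shows that $\dC(\zeta, \zeta')$ equals
$$\dC(\zeta, \gamma\alpha) + \dC(\gamma\alpha, \gamma'\alpha) + \dC(\gamma'\alpha, \zeta')$$
up to a bounded error. So there is a bounded $C_2$ such that, for large $b_0$,
\begin{equation}\label{eq:Between}
\dC(\zeta, \zeta') \geq \dC(\zeta, q\alpha) + \dC(q\alpha, \zeta') - C_2 \qquad \text{and} \qquad \dC(\zeta, \zeta') \geq 2.
\end{equation}
For every vertex $v$ of a geodesic $[\zeta, \gamma\alpha]$, the curve $\gamma\alpha$ is a point of $\Gamma\alpha$ closest to $v$. This gives $\dC(v, q\alpha) \geq \frac{1}{2} \dC(\gamma\alpha, q\alpha)$, and the same holds for $[\zeta', \gamma'\alpha]$. After enlarging $b_0$ we therefore have
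\begin{equation}\label{eq:Far}
\dC(v, q\alpha) > C_2 + 4 \qquad \text{for all vertices } v \text{ of } [\zeta, \gamma\alpha] \cup [\zeta', \gamma'\alpha].
\end{equation}

By \eqref{eq:Between} the curves $\zeta$ and $\zeta'$ intersect. Systoles have bounded length, so the collar lemma gives a lower bound for $\ell_\zeta(X')$. By (T3), $\ell_\zeta(X)$ is then bounded below in terms of $R$. By Mumford's compactness theorem, $X \in hK_1$ for some $h \in \Mod(S)$ and a compact set $K_1$ depending only on $R$. The curves $h^{-1}\zeta$ and $h^{-1}\zeta'$ are systoles of points in the closed $R$-neighborhood of $K_1$, so they lie in a finite set depending only on $R$. Hence there are markings $\nu$ and $\nu'$, with base curves $\zeta$ and $\zeta'$, such that $h^{-1}\nu$ and $h^{-1}\nu'$ lie in a finite set depending only on $R$. By (M2) there is a constant $C_R$ with
$$d_W(\nu, \nu') \leq C_R \qquad \text{for all } W.$$

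Next we bound $d_W(\nu, q\mu)$ in terms of $R$. For $W = S$ such a bound follows from \eqref{eq:Between}. Let $W \neq S$ and assume that $d_W(\nu, q\mu) > C_R + M$. Then also $d_W(\nu', q\mu) > M$. By (M1) there are vertices $v \in [\zeta, q\alpha]$ and $v' \in [q\alpha, \zeta']$ within distance $1$ of $\partial W$. We obtain
$$\dC(\zeta, \zeta') \leq \dC(\zeta, v) + 2 + \dC(v', \zeta') \leq \dC(\zeta, q\alpha) + \dC(q\alpha, \zeta') - \dC(v, q\alpha) + 2.$$
Together with \eqref{eq:Between} this gives $\dC(\partial W, q\alpha) \leq C_2 + 3$. By \eqref{eq:Far}, neither $[\zeta, \gamma\alpha]$ nor $[\zeta', \gamma'\alpha]$ passes within distance $1$ of $\partial W$. So (M1) shows that
$$d_W(\nu, \gamma\mu) \leq M \qquad \text{and} \qquad d_W(\nu', \gamma'\mu) \leq M.$$
By Lemma \ref{lem:NoBacktracking}, one of $d_W(\gamma\mu, q\mu)$ and $d_W(\gamma'\mu, q\mu)$ is at most $C_1$. In both cases $d_W(\nu, q\mu) \leq C_R + M + C_1$.

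By (M2), the marking $q^{-1}\nu$ now lies in a finite set depending only on $R$. The same is true for $h^{-1}\nu$, and markings have finite stabilizers. Thus $q^{-1}h$ lies in a finite set $\Lambda \subseteq \Mod(S)$ depending only on $R$, and $X \in q \Lambda K_1$. We take $K = \Lambda K_1$.
\end{proof}

\subsection{Strong Pseudoconvexity and Stein Quotients}

\begin{thm}\label{thm:Teich}
If $\Gamma \subseteq \Mod(S)$ is torsion-free and parabolically geometrically finite, then $\Gamma \bs \T$ is strongly pseudoconvex.
\end{thm}

\begin{proof}
Fix $Y \in \T$. By (T2) each $P_k$ has $d_\WP$-bounded orbits. Hence there is a constant $L_2$ with $d_\WP(\gamma Y, \gamma' Y) \leq L_2\, \hat{d}(\gamma, \gamma')$ for all $\gamma, \gamma' \in \Gamma$. With $\varphi$ as in Lemma \ref{lem:Potential} we define
$$U(X) = \inf_{\gamma \in \Pi(X)} \varphi(X, \gamma Y).$$
This function is $\Gamma$-invariant and satisfies $U \geq f$. So $U + F$ is bounded below for the function $F$ of Lemma \ref{lem:Thin}.

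Put $b = L_1 L_2 b_0$. Given $R$, let $K$ be as in Proposition \ref{prop:Projection}. For $X \notin \Gamma K$ choose $\gamma \in \Pi(X)$ and let
$$\psi = \varphi(\cdot, \gamma Y) - b.$$
Then $\psi$ is $L_1$-Lipschitz for $d_\T$, we have $\ddb \psi \geq \omega$, and $\psi(X) \geq U(X) - b$. If $d_\T(X, X') \leq R$ and $\gamma' \in \Pi(X')$, then
$$\varphi(X', \gamma' Y) \geq \varphi(X', \gamma Y) - L_1 L_2\, \hat{d}(\gamma, \gamma') \geq \psi(X').$$
So $\psi \leq U$ on the Teichm\"uller ball of radius $R$ around $X$. Since $d_\T$ is comparable to the distance of $\omega$, the function $U$ is coarsely plurisubharmonic at infinity. By (T4) we can apply Theorem \ref{thm:Criterion}.
\end{proof}

\begin{cor}\label{cor:TeichStein}
Let $\Gamma$ be as in Theorem \ref{thm:Teich}. Then $\Gamma \bs \T$ is Stein in each of the following cases.
\begin{enumerate}[(i)]
\item The class of $\omega_\WP$ vanishes in $H^2(\Gamma, \R)$. This holds for example if $\Gamma$ is free.
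\item The series $\sum_{\gamma \in \Gamma} e^{-2 d_\T(Y, \gamma Y)}$ converges for some $Y \in \T$.
\end{enumerate}
In particular, if $S$ is closed, then the quotient of $\T$ by any torsion-free finitely generated Veech group is Stein.
\end{cor}

\begin{proof}
(i) Since $f$ is invariant, $\omega$ and $\omega_\WP$ define the same class, and Lemma \ref{lem:Exact} applies.

(ii) We use a Poincar\'e series as in \cite{DK}. The convergence does not depend on $Y$. Suppose that $\Gamma \bs \T$ contains an irreducible compact subvariety $A$ of positive dimension, and choose $Y$ above a point of $A$. By a theorem of Krushkal \cite{Krushkal}, see also \cite{Miyachi}, the negative function $\log \tanh d_\T(\cdot, Y)$ is plurisubharmonic. By assumption the series
$$\sum_{\gamma \in \Gamma} \log \tanh d_\T(X, \gamma Y)$$
converges for $X \notin \Gamma Y$. It defines a plurisubharmonic function on $\Gamma \bs \T$ that equals $-\infty$ at exactly one point, and this point lies on $A$. This contradicts the maximum principle on $A$. Now apply Theorem \ref{thm:Grauert}.

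Finally, a finitely generated subgroup of the stabilizer of a Teichm\"uller disc is parabolically geometrically finite by \cite{Tang}, see also \cite{DDLS}. If it is torsion-free, then it is a non-cocompact torsion-free Fuchsian group, and hence free.
\end{proof}

\section{Quotients of Bounded Symmetric Domains}\label{sec:Domain}

We turn to the proof of Theorem \ref{thm:IntroDomain}. In higher rank the analogue of Proposition \ref{prop:Projection} is false, because every geodesic lies in a flat and has parallels at arbitrarily large distance. We will use the Kobayashi distance to make up for the movement of the projection.

\subsection{Jordan Triples and the Bergman Operator}

Our reference for this subsection is \cite{Loos}. We realize $D$ as the open unit ball of the spectral norm $\lVert \cdot \rVert$ in a positive hermitian Jordan triple $Z$ of rank $r$. The triple product $\{xyz\}$ is symmetric and linear in $x, z$ and antilinear in $y$. Put
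$$Q(x)y = \tfrac{1}{2}\{xyx\}, \qquad \mathbf{B}(x, y)z = z - \{xyz\} + Q(x)Q(y)z, \qquad \Delta(x, y) = \det \mathbf{B}(x, y).$$
We equip $Z$ with the inner product given by the Bergman metric at $0$. The following facts will be used.

\begin{enumerate}[(J1)]
\item A tripotent $e = Q(e)e$ gives an orthogonal decomposition $Z = Z_2 \oplus Z_1 \oplus Z_0$, where $Z_j = Z_j(e)$ is the $j$-eigenspace of $z \mapsto \{eez\}$. We have $\{Z_i Z_j Z_l\} \subseteq Z_{i-j+l}$ and $\{Z_2 Z_0 Z\} = \{Z_0 Z_2 Z\} = 0$. The projection onto $Z_2$ does not increase $\lVert \cdot \rVert$. If $e$ is primitive, then $Z_2 = \C e$.
\item Every $x \in Z$ can be written as $x = \sum_{j=1}^r s_j c_j$ with orthogonal primitive tripotents $c_j$ and unique numbers $\lVert x \rVert = s_1 \geq \ldots \geq s_r \geq 0$. The Shilov boundary is given by $s_1 = \ldots = s_r = 1$. The eigenvalues of $\mathbf{B}(x, x)$ are among the numbers $(1 - s_i^2)(1 - s_j^2)$ and $1 - s_i^2$, and $c_1$ is an eigenvector for $(1 - s_1^2)^2$.
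\item We have $\mathbf{B}(x, y)^* = \mathbf{B}(y, x)$. For $x, y \in D$ this operator is invertible, and $\mathbf{B}(gx, gy) = g'(x) \mathbf{B}(x, y) g'(y)^*$ for all $g \in \Aut(D)^\circ$.
\item Every open line segment in $\partial D$ lies in a boundary component. This component is contained in $e + Z_0(e)$ for a tripotent $e \neq 0$, see \cite[Theorem 6.3]{Loos}.
\end{enumerate}

The Bergman form is $\omega = -\ddb \log \Delta(x, x)$. It is complete and has bounded curvature. The Kobayashi distance $k$ is the invariant length metric with $k(0, x) = \artanh \lVert x \rVert$. By homogeneity it is comparable to the Bergman distance. For $x \in D$ we put $t(x) = \artanh s_r$, so that $t(x) \to \infty$ if $x$ tends to a point of the Shilov boundary.

As potential we take Calabi's diastasis \cite{Calabi}
$$\varphi(x, y) = \log \frac{\lvert \Delta(x, y) \rvert^2}{\Delta(x, x) \Delta(y, y)}.$$
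It is symmetric and invariant, and $\ddb \varphi(\cdot, y) = \omega$. Moreover $\varphi \geq 0$, because $\varphi(0, y) = -\log \Delta(y, y)$. At $x = 0$ the differential of $\varphi(\cdot, y)$ is twice the real part of the differential of the polynomial $\Delta(\cdot, y)$, which is bounded for $y \in D$. By invariance there is a constant $L_1$ such that $\varphi$ is $L_1$-Lipschitz for $k$ in each variable.

\subsection{Inequalities for the Kobayashi Distance}

\begin{lem}\label{lem:Functional}
For every $x \in D$ there is a linear form $\lambda_x$ on $Z$ with $\lvert \lambda_x \rvert \leq \lVert \cdot \rVert$ such that
$$\cosh^2 k(x, y) \geq \cosh^2 k(x, 0) \cdot \cosh t(y) \cdot \lvert 1 - \lambda_x(y) \rvert^2 \qquad \text{for all } y \in D.$$
\end{lem}

\begin{proof}
We first note that $\cosh^2 k(x, y)$ is the operator norm, for the inner product on $Z$, of
$$T = \mathbf{B}(y, y)^{-1/2}\, \mathbf{B}(y, x)\, \mathbf{B}(x, x)^{-1/2}.$$
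Indeed, by (J3) replacing $(x, y)$ by $(gx, gy)$ multiplies $T$ on both sides by unitary operators, and for $y = 0$ both numbers equal $(1 - \lVert x \rVert^2)^{-1}$ by (J2).

Write $x = sc + x_0$ with $s = s_1$, $c = c_1$ and $x_0 \in Z_0(c)$. Let $\ell(y) c$ be the component of $y$ in $Z_2(c)$ and put $\lambda_x = s\ell$. By (J1) we have $\{y x_0 c\} = 0$ and $Q(x)c = s^2 c$. Therefore
$$\mathbf{B}(y, x)c = c - s\{ycc\} + s^2 Q(y)c,$$
and the component of this vector in $Z_2(c)$ is $(1 - s\ell(y))^2 c$. By (J2), $\mathbf{B}(x, x)^{-1/2} c = \cosh^2 k(x, 0)\, c$, and all eigenvalues of $\mathbf{B}(y, y)^{-1/2}$ are at least $\cosh t(y)$. The inequality follows by applying $T$ to $c$.
\end{proof}

\begin{lem}\label{lem:Determinant}
There are constants $N, C > 0$ such that
$$\lvert \Delta(x, y) \rvert^N \leq C \max \big( \lvert 1 - \lambda(x) \rvert, \lvert 1 - \lambda(y) \rvert \big)$$
for all $x, y \in \overline{D}$ and all linear forms $\lambda$ with $\lvert \lambda \rvert \leq \lVert \cdot \rVert$.
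\end{lem}

\begin{proof}
The triples $(x, y, \lambda)$ form a compact semialgebraic set. By the \L{}ojasiewicz inequality \cite[Corollary 2.6.7]{BCR} it suffices to show that $\lambda(x) = \lambda(y) = 1$ implies $\Delta(x, y) = 0$. In this case the segment from $x$ to $y$ lies in $\partial D$. For $x = y$ the claim follows from (J2). Otherwise $x, y \in e + Z_0(e)$ for a tripotent $e \neq 0$ by (J4). Then (J1) gives $\mathbf{B}(x, y)e = e - 2e + e = 0$.
\end{proof}

We combine these lemmas in two ways. The first shows that the distance to a point $x$ increases in at least one of two transverse directions.

\begin{lem}\label{lem:ThreePoints}
There is a constant $C$ such that for all $x, y, y' \in D$ we have
$$\max \big( k(x, y), k(x, y') \big) \geq k(x, 0) + \tfrac{1}{2} \min \big( t(y), t(y') \big) + N \log \lvert \Delta(y, y') \rvert - C.$$
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:Functional} to $y$ and to $y'$, and apply Lemma \ref{lem:Determinant} to $(y, y', \lambda_x)$. Then take logarithms and use $\frac{1}{2} e^a \leq \cosh a \leq e^a$ for $a \geq 0$.
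\end{proof}

The second gives a single pluriharmonic lower bound for many distance functions at once. For $z, p \in D$ let
$$h_{z, p}(x) = \frac{N}{2} \big( \varphi(x, p) - \varphi(x, z) - \varphi(z, p) \big).$$
This definition is invariant, and $h_{0, p}(x) = N \log \lvert \Delta(x, p) \rvert$. Hence $h_{z, p}$ is pluriharmonic, vanishes at $z$, is $NL_1$-Lipschitz for $k$, and is bounded above by a constant depending only on $D$.

\begin{lem}\label{lem:Barrier}
There is a constant $C$, depending only on $D$, with the following property. For all $R, R' > 0$ there is $r_0 > 0$ such that
$$k(x, y) \geq k(z, y) + h_{z, p}(x) - C$$
whenever $k(z, x) \leq R$, $k(p, y) \leq R'$ and $k(z, y) \geq r_0$.
\end{lem}

\begin{proof}
We may assume that $z = 0$. Let $\lambda = \lambda_y$. By Lemma \ref{lem:Functional},
\begin{equation}\label{eq:Cosh}
\cosh k(y, w) \geq \cosh k(y, 0) \cdot \lvert 1 - \lambda(w) \rvert \qquad \text{for all } w \in D.
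\end{equation}
Choose $r_0$ with $\cosh R' \leq (1 - \tanh R) \cosh r_0$. Then \eqref{eq:Cosh} with $w = p$ gives
$$\lvert 1 - \lambda(p) \rvert \leq 1 - \tanh R \leq \lvert 1 - \lambda(x) \rvert.$$
By Lemma \ref{lem:Determinant}, $\lvert \Delta(x, p) \rvert^N$ is at most a constant times $\lvert 1 - \lambda(x) \rvert$. The claim now follows from \eqref{eq:Cosh} with $w = x$.
\end{proof}

\subsection{Anosov Groups}

\begin{defn}\label{def:Anosov}
A discrete subgroup $\Gamma \subseteq \Aut(D)^\circ$ is \emph{Anosov with respect to the Shilov boundary} if it is infinite and word hyperbolic, and if there is a continuous equivariant map $\xi$ from $\partial \Gamma$ to the Shilov boundary such that
\begin{enumerate}[(i)]
\item $\Delta(\xi(a), \xi(a')) \neq 0$ for $a \neq a'$,
\item $\gamma_j 0 \to \xi(a)$ whenever $\gamma_j \to a \in \partial \Gamma$.
\end{enumerate}
\end{defn}

\begin{rem}
Let $P$ be the stabilizer of a point of the Shilov boundary. Condition (i) says that $\xi$ is transverse, and (ii) says that $\gamma_j$ flag converges to $\xi(a)$. So Definition \ref{def:Anosov} is equivalent to the usual $P$-Anosov condition by \cite[Theorem 1.1]{KLP}, see also \cite{GGKW}. For the ball it means that $\Gamma$ is convex cocompact. In higher rank the examples include the images of maximal representations of closed surface groups and all groups that are Anosov for a minimal parabolic subgroup, see \cite{GW}. They also include the small deformations of convex cocompact subgroups of $SU(m, 1)$, embedded diagonally in $SU(qm, q)$.
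\end{rem}

For such a group, closest point projections to an orbit are coarsely unique for the Kobayashi distance.

\begin{prop}\label{prop:Closest}
Let $\Gamma$ be Anosov with respect to the Shilov boundary. Then there are constants $c, C > 0$ with the following property. If $z \in D$ and $p$ is a point of $\Gamma 0$ closest to $z$ for $k$, then
$$k(z, y) \geq k(z, p) + 2c\, k(p, y) - C \qquad \text{for all } y \in \Gamma 0.$$
\end{prop}

\begin{proof}
Fix a finite generating set with word length $\lvert \cdot \rvert$. We claim that there is an integer $m \geq 1$ such that
\begin{equation}\label{eq:Midpoint}
\max \big( k(x, \gamma 0), k(x, \gamma' 0) \big) \geq k(x, 0) + 1
\end{equation}
for all $x \in D$ and all $\gamma, \gamma' \in \Gamma$ with $\lvert \gamma \rvert = \lvert \gamma' \rvert = m$ and $\lvert \gamma^{-1} \gamma' \rvert = 2m$. Otherwise there is a counterexample $(x_m, \gamma_m, \gamma_m')$ for every $m$. Along a subsequence, $\gamma_m$ and $\gamma_m'$ converge to points $a$ and $a'$ of $\partial \Gamma$. These are distinct, because the Gromov product of $\gamma_m$ and $\gamma_m'$ at the identity is zero. By Definition \ref{def:Anosov}, both $t(\gamma_m 0)$ and $t(\gamma_m' 0)$ tend to infinity, and $\Delta(\gamma_m 0, \gamma_m' 0)$ has a non-zero limit. This contradicts Lemma \ref{lem:ThreePoints}.

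After translating by $\Gamma$ we may assume that $p = 0$. Let $1 = \gamma_0, \ldots, \gamma_l$ be a geodesic in $\Gamma$ with $y = \gamma_l 0$. Put $J = \lfloor l/m \rfloor$ and $a_j = k(z, \gamma_{jm} 0)$ for $0 \leq j \leq J$. Translating \eqref{eq:Midpoint} by $\gamma_{jm}$ gives
$$\max(a_{j-1}, a_{j+1}) \geq a_j + 1 \qquad \text{for } 0 < j < J.$$
Since $a_0$ is the smallest of the $a_j$, induction shows that $a_{j+1} \geq a_j + 1$ for these $j$. Hence $a_J \geq a_0 + J - 1$. If every generator moves $0$ by at most $\kappa$, then
$$k(z, y) \geq a_J - m\kappa \qquad \text{and} \qquad k(0, y) \leq (J + 1) m \kappa.$$
This proves the inequality with $2c = 1/(m\kappa)$ and $C = m\kappa + 2$.
\end{proof}

\begin{thm}\label{thm:Domain}
If $\Gamma \subseteq \Aut(D)^\circ$ is torsion-free and Anosov with respect to the Shilov boundary, then $\Gamma \bs D$ is strongly pseudoconvex. If moreover the K\"ahler class vanishes in $H^2(\Gamma, \R)$, then $\Gamma \bs D$ is Stein.
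\end{thm}

\begin{proof}
Let $c$ be as in Proposition \ref{prop:Closest} and put $A = L_1/c$. The function
$$U(x) = \inf_{y \in \Gamma 0} \big( \varphi(x, y) + A\, k(x, y) \big)$$
is $\Gamma$-invariant and non-negative. Given $R$, put $R' = R/c$ and let $r_0$ be as in Lemma \ref{lem:Barrier}. Let $z \in D$ satisfy $k(z, \Gamma 0) \geq r_0$, and let $p$ be a point of $\Gamma 0$ closest to $z$. We claim that there is a constant $C'$, independent of $R$ and $z$, such that
\begin{equation}\label{eq:Key}
k(x, y) \geq k(z, p) + c\, k(p, y) + h_{z, p}(x) - C'
\end{equation}
for all $y \in \Gamma 0$ and all $x$ with $k(z, x) \leq R$. If $k(p, y) \leq R'$, this follows from Lemma \ref{lem:Barrier} and Proposition \ref{prop:Closest}. If $k(p, y) > R'$, then
$$k(x, y) \geq k(z, y) - R \geq k(z, y) - c\, k(p, y),$$
and \eqref{eq:Key} follows from Proposition \ref{prop:Closest} and the upper bound for $h_{z, p}$.

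Now let
$$\psi = \varphi(\cdot, p) + A \big( k(z, p) + h_{z, p} - C' \big).$$
This function is $(1 + AN)L_1$-Lipschitz for $k$ and satisfies $\ddb \psi = \omega$. We add $A$ times \eqref{eq:Key} to the inequality $\varphi(x, y) \geq \varphi(x, p) - L_1 k(p, y)$. The terms involving $k(p, y)$ cancel, and we obtain $U(x) \geq \psi(x)$ for $k(z, x) \leq R$. Moreover,
$$\psi(z) = \varphi(z, p) + A\, k(z, p) - AC' \geq U(z) - AC'.$$
Since $k$ is comparable to the Bergman distance, $U$ is coarsely plurisubharmonic at infinity. The theorem follows from Theorem \ref{thm:Criterion} with $F = 0$ and from Lemma \ref{lem:Exact}.
\end{proof}

Finally, we show that the Shilov boundary cannot be replaced by the flag manifold of another maximal parabolic subgroup. The proof uses flat line bundles, as in Grauert's classical examples of pseudoconvex manifolds without non-constant holomorphic functions.

\begin{prop}\label{prop:Sharp}
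Let $D$ be irreducible and let $P' \subseteq \Aut(D)^\circ$ be a maximal parabolic subgroup that is not conjugate to $P$. Then there is a torsion-free $P'$-Anosov subgroup $\Gamma$ such that $\Gamma \bs D$ is not holomorphically convex.
\end{prop}

\begin{proof}
In the coordinates $t_j = \artanh s_j$, the simple restricted roots are $t_j - t_{j+1}$ for $1 \leq j < r$ and a multiple of $t_r$. The last one belongs to $P$, so $P'$ belongs to $t_j - t_{j+1}$ for some $j < r$. Fix orthogonal primitive tripotents $c_1, \ldots, c_r$. There is a homomorphism $SU(1, 1)^r \to \Aut(D)^\circ$ that extends the action on the polydisc $D \cap \bigoplus_i \C c_i$. Let $\Gamma_0 \subseteq SU(1, 1)$ be a torsion-free cocompact lattice, and let $\chi$ be a homomorphism from $\Gamma_0$ to the diagonal circle of $SU(1, 1)$ with infinite image. Let $\Gamma$ be the image of
$$\gamma \mapsto (\gamma, \ldots, \gamma, \chi(\gamma), \ldots, \chi(\gamma)),$$
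where $\gamma$ occurs $j$ times. On the orbit of $0$, the root $t_j - t_{j+1}$ grows linearly with the word length. So $\Gamma$ is $P'$-Anosov, see \cite[Theorem 1.3]{GGKW}.

The points $z(c_1 + \ldots + c_j) + w(c_{j+1} + \ldots + c_r)$ with $\lvert z \rvert, \lvert w \rvert < 1$ form a closed $\Gamma$-invariant submanifold of $D$. Its quotient is the unit disc bundle of a flat unitary line bundle $\mathcal{L}$ of infinite order over a compact curve. For a holomorphic function on this bundle, the coefficient of $w^l$ is a section of $\mathcal{L}^{-l}$, which vanishes for $l > 0$. Thus every holomorphic function on $\Gamma \bs D$ is constant on a closed non-compact submanifold, and $\Gamma \bs D$ is not holomorphically convex.
\end{proof}

\end{document}
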